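\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\sym}[1]{\operatorname{Sym}(#1)}
\newcommand{\alt}[1]{\operatorname{Alt}(#1)}
\newcommand{\symt}[1]{\operatorname{Sym}_\Box(#1)}
\newcommand{\symi}[1]{\operatorname{Sym}^\infty_\Box(#1)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\conf}{Conf}

\begin{document}

\title{The symmetric action on homotopy groups of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
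We prove that the action of the symmetric group $\sym n$ on $n$-fold loop spaces becomes the sign action, coherently to all orders, on an extension of $\sym n$ by a lattice. For $n\geq4$ this extension covers the symmetric track group, which by a theorem of Baues and Muro plays the same role for secondary homotopy groups. The result extends to all real representations of finite groups. For each order $k\geq 8$ we determine the growth in $n$ of the number of generators which an abelian kernel must have.
\end{abstract}
\maketitle

\section*{Introduction}

Permuting the factors of $S^n=S^1\wedge\cdots\wedge S^1$ gives an action of $\sym n$ on the loop space $\Omega^nX$ of a pointed space $X$. On $\pi_nX$ a permutation acts by its sign. One level higher this rule needs a correction. Baues and Muro \cite{BM} found it for the secondary homotopy group $\Pi_{n,*}X$, which for $n\geq3$ is an algebraic model of the $1$-type of $\Omega^nX$. The homotopy classes of homotopies, or tracks, $\sigma\Rightarrow\sign\sigma$ form a central extension
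$$\Z/2\hookrightarrow\symt n\twoheadrightarrow\sym n.$$
Their main theorem says that this symmetric track group acts on $\Pi_{n,*}X$ as a sign group. Each of its elements gives a natural track from $\sigma^*$ to $(\sign\sigma)^*$, and these tracks are multiplicative.

In this paper we obtain such a sign rule for the whole space $\Omega^nX$. We call the $(k-1)$-type of $\Omega^nX$ the homotopy group of order $k$, where $1\leq k\leq\infty$. An extension of $\sym n$ has a \emph{sign structure of order $k$} if its permutation action and its sign action on this object are naturally and coherently equivalent. The tracks of \cite{BM} form a sign structure of order $2$. For $n\geq 3$ no central extension reaches order $4$ and no finite extension reaches order $\infty$. Our main result, Theorem \ref{main}, is that one abelian extension is enough. For every $n\geq 2$ we construct an extension
$$\Z^r\hookrightarrow\symi n\twoheadrightarrow\sym n,\qquad r\leq n^32^n,$$
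with a sign structure of infinite order. There is no stable range, no localization and no hypothesis on $X$. Truncation to order $2$ is a homomorphism $\symi n\to\symt n$, which is onto for $n\geq4$. Apart from the bound on $r$, the theorem holds for every real representation of every finite group, see Theorem \ref{general}.

We also determine how large the kernel has to be. Let $r_k(n)$ be the least number of generators of an abelian kernel for which order $k$ is reached. Then $r_2(n)=r_3(n)=1$ for $n\geq4$. We show in Theorem \ref{size} that, as $n\to\infty$,
$$r_k(n)\asymp n^{p}\quad\text{for }8\leq k<\infty,\qquad r_\infty(n)=2^{n+o(n)},$$
where $p$ is the largest prime with $2p-2\leq k$. For $4\leq k\leq7$ we only prove that the growth lies between $n^3$ and $n^4$. For finite $k$ the kernel can be taken finite, as it is in \cite{BM}.

Higher analogues of the sign were considered by Ganter and Kapranov \cite{GK}. The closest work beyond the secondary level is due to Epa and Ganter \cite{EG}. They show that the string class has order $24$ on the spin cover of the alternating group, $n\geq 4$, and they continue the tower with a $2$-group. Here we stay with ordinary groups. It is known that a single torsion cohomology class of degree $\geq2$ of a finite group dies on a finite extension with abelian kernel, see \cite{Ta,DM}, and \cite{De} for the history and for the size of the kernel. The next obstruction, however, lives on the new group. Iteration therefore gives solvable kernels of increasing length, and gives nothing for $k=\infty$.

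Our proof avoids these obstructions. For a Sylow subgroup the problem can be solved by linear isometries depending on a point of a torus. In the stable category the transfer would then finish the argument, as in \cite{BG}. The main step is an unstable substitute for this use of the transfer, Theorem \ref{descent}. We work with spaces throughout and do not construct algebraic models of higher order.

\section{Homotopy groups of higher order and sign structures}

Let $G$ be a finite group and let $V$ be an orthogonal representation of dimension $n\geq1$. We compare it with
$$U=\R^{n-1}\oplus\det V,$$
where $G$ acts trivially on $\R^{n-1}$. Since $\det U=\det V$, a map $S^U\to S^V$ of one-point compactifications has a well-defined degree. Let $\E(V)$ be the space of pointed maps of degree $1$, with the conjugation action of $G$. It is a connected $H$-space, and $\pi_i\E(V)=\pi_{n+i}S^n$ for $i>0$.

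For $G=\sym n$ we take $V=\R^n$ to be the permutation representation unless we say otherwise. Then $S^V$ and $S^U$ are the sphere $S^n$ with the permutation action and with the sign action of \cite{BM}.

\begin{defn}
Let $\Gamma\to G$ be a homomorphism and let $1\leq k\leq\infty$. A \emph{sign structure of order $k$} on $\Gamma$ is a $\Gamma$-map from the $k$-skeleton of $E\Gamma$ to $\E(V)$.
\end{defn}

Sign structures pull back along homomorphisms over $G$. To explain their meaning, let $\tau_{<k}$ be the Postnikov section which kills $\pi_i$ for $i\geq k$, with $\tau_{<\infty}$ the identity. The \emph{homotopy group of order $k$} of a pointed space $X$ is
$$\Pi^k_VX=\tau_{<k}\map_*(S^V,X).$$

\begin{prop}\label{yoneda}
The group $\Gamma$ has a sign structure of order $k$ if and only if there is an equivalence $\Pi_V^kX\simeq\Pi_U^kX$ inducing the identity of $\pi_nX$ which is natural in $X$ and $\Gamma$-equivariant, both up to coherent homotopy.
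\end{prop}

\begin{proof}
By the Yoneda lemma and the universal property of $\tau_{<k}$, the space of natural transformations $\Pi^k_V\to\Pi_U^k$ is $\tau_{<k}\map_*(S^U,S^V)$. Those inducing the identity of $\pi_n$ form the component $\tau_{<k}\E(V)$, and they are equivalences. An equivariant one is a $\Gamma$-map $E\Gamma\to\tau_{<k}\E(V)$. Such a map lifts to $\E(V)$ over the $k$-skeleton. Conversely, a $\Gamma$-map from the $k$-skeleton to $\tau_{<k}\E(V)$ extends over $E\Gamma$.
\end{proof}

The next proposition locates the symmetric track group in this setting.

\begin{prop}\label{low}
For $n\geq3$ the following conditions on $\delta\colon\Gamma\to\sym n$ are equivalent.
\begin{enumerate}
\item $\Gamma$ has a sign structure of order $2$.
\item $\delta$ lifts to a homomorphism $\Gamma\to\symt n$.
\item $\Gamma$ has a sign structure of order $3$.
\end{enumerate}
If $\delta$ is onto and $n\geq4$, then every lift is onto.
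\end{prop}

\begin{proof}
Put $G=\sym n$. An element of $\pi_1(EG\times_G\E(V))$ is a permutation $\sigma$ together with a track between $\sigma\circ(\sign\sigma)^{-1}$ and the identity of $S^n$. This is the same as a track $\sigma\Rightarrow\sign\sigma$, and the group law becomes horizontal composition. So this fundamental group is $\symt n$, and (1) implies (2).

The linear isometries form a $G$-subspace $SO(n)\subset\E(V)$ with the same fundamental group. Hence $\symt n$ acts on its universal cover $Spin(n)$, lifting the action of $G$. As $Spin(n)$ is $2$-connected, it receives an equivariant map from the $3$-skeleton of $E\symt n$. So (2) implies (3), which implies (1). The last assertion holds because the extension $\symt n$ does not split for $n\geq4$, see \cite[Section 5]{BM}.
\end{proof}

\begin{lem}\label{cycle}
Let $p$ be an odd prime and let $C\subset\sym n$ be generated by a $p$-cycle.
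\begin{enumerate}
\item $C$ has no sign structure of order $2p-2$.
\item No finite group with image $C$ has a sign structure of infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
The group $C$ acts trivially on $U$. For a faithful complex character $\Lambda$ we have
\begin{equation}\label{regular}
V=\R^{n-p+1}\oplus\Lambda\oplus\Lambda^{\otimes2}\oplus\cdots\oplus\Lambda^{\otimes(p-1)/2}.
\end{equation}
If $y=c_1(\Lambda)$, the mod $p$ Thom class $u$ of $V$ therefore satisfies $\mathcal P^1u=\frac{p-1}2y^{p-1}u$. This is non-zero over the $(2p-2)$-skeleton of $BC$, whereas $\mathcal P^1$ kills the Thom class of a trivial bundle. This proves (1).

In (2) we may assume that the group is a $p$-group $Q$. The generalized Sullivan conjecture, proved in \cite{Ca,La}, states that $(Y^Q)^\wedge_p\simeq(Y^\wedge_p)^{hQ}$ for a finite $Q$-complex $Y$. A sign structure would give $Q$-maps $S^U\leftarrow EQ\times S^U\to S^V$ which are homotopy equivalences. The fixed spheres $S^n$ and $S^{n-p+1}$ would then have the same $p$-completion, which is false.
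\end{proof}

\begin{cor}
For $n\geq3$ no central extension of $\sym n$ has a sign structure of order $4$, and no finite extension has one of infinite order.
\end{cor}

\begin{proof}
For trivial coefficients $H^2(\sym3;A)=A/2A$, so a central extension splits over a $3$-cycle. Apply Lemma \ref{cycle} with $p=3$.
\end{proof}

\section{Affine actions on tori}\label{tori}

\begin{defn}
A \emph{$G$-torus} is a torus $T=\R^r/\Z^r$ on which $G$ acts by affine automorphisms. The fundamental group $\Gamma(T)$ of the aspherical space $EG\times_GT$ is an extension
$$\Z^r\hookrightarrow\Gamma(T)\twoheadrightarrow G.$$
\end{defn}

A $G$-map $T\to\E(V)$ gives a sign structure of infinite order on $\Gamma(T)$. Products of $G$-tori are $G$-tori. If $T$ is a $P$-torus for a subgroup $P$, then the coinduced space $\map_P(G,T)$ is a $G$-torus with a $P$-map to $T$.

Two representations are \emph{isomorphic over $T$} if there is a $G$-map from $T$ to the space of linear isometries between them. As $T$ is connected, they then have the same determinant. If $n\geq2$ and $U\cong V$ over $T$, we get a $G$-map $T\to\E(V)$, after composing with a reflection in the first coordinate of $U$ if necessary.

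We use two ways of producing such isomorphisms. If $\Theta$ is a $2$-dimensional representation, then its unit circle $S(\Theta)$ is a $G$-torus, and
\begin{equation}\label{plane}
\Theta\cong\R\oplus\det\Theta\quad\text{over }S(\Theta).
\end{equation}
Next let $(V_i)$ and $(V_i')$ be $G$-vector bundles over a finite $G$-set. Suppose that $V_i\cong V'_i$ over $T$ for each $i$, as representations of the stabilizer of $i$. By choosing one isomorphism in each orbit and translating it we obtain
\begin{equation}\label{family}
\textstyle\bigoplus_iV_i\cong\bigoplus_iV'_i\quad\text{over }T.
\end{equation}

\begin{defn}
Let $p$ be a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. A \emph{$p$-partition} $\beta$ of a finite set $I$ is a partition into $p$ non-empty blocks, with a cyclic order on the set of blocks. Let $\Lambda_\beta$ be the complex line of those functions $I\to\mathbb C$ which are constant on blocks and are multiplied by $\zeta$ on passing from a block to the next. Its unit circle consists of the functions of absolute value $1$.
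\end{defn}

We recall the Sylow $p$-subgroups of $\sym n$. Following the base $p$ expansion of $n$, divide $\{1,\dots,n\}$ into sets $R_1,R_2,\dots$ whose cardinalities are non-increasing powers of $p$. Choose a $p$-partition of each $R_j$ into equal blocks, then of each block, and so on down to single points. The sets with more than one element which occur are called \emph{nodes}. There are at most $n-1$ of them, and each node $I$ has a $p$-partition $\beta(I)$. The permutations which preserve each $R_j$ and this system of $p$-partitions form a Sylow $p$-subgroup $P$. It acts on the torus
$$T_P=\prod_{I\text{ node}}S(\Lambda_{\beta(I)}),\qquad\dim T_P\leq n-1.$$
This is the familiar torus of planetary systems in the plane. We write $\conf(B,Y)$ for the space of injective maps $B\to Y$, with the conjugation action.

\begin{lem}\label{planets}
There is a $P$-map $T_P\to\conf(\{1,\dots,n\},\R^2)$, where $P$ acts trivially on $\R^2$. In particular $P$ acts freely on $T_P$.
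\end{lem}

\begin{proof}
Let $d(I)$ be the number of nodes containing $I$. Send $(f_I)\in T_P$ to the function
$$a\longmapsto j+\sum_{I\ni a}\varepsilon^{d(I)}f_I(a)\in\mathbb C,\qquad a\in R_j.$$
If $I$ is the smallest node containing two distinct points, then their images are at distance at least $|1-\zeta|\varepsilon^{d(I)}-O(\varepsilon^{d(I)+1})$. So the function is injective for small $\varepsilon>0$.
\end{proof}

\section{Descent from Sylow subgroups}

Let $G\neq1$. Choose a Sylow subgroup $P$ for each prime dividing $|G|$, and let $B$ be the disjoint union of the $G$-sets $G/P$.

\begin{thm}\label{descent}
Let $n\geq2$ and let $T$ be a finite-dimensional free $G$-complex. Suppose that for each of the chosen subgroups $P$ there are $P$-maps
$$T\longrightarrow\E(V),\qquad T\longrightarrow\conf(B,U).$$
Then there is a $G$-map $T\to\E(V)$.
\end{thm}

No relation between $n$ and $\dim T$ is assumed. The proof iterates an equivariant self-map which is trivial on homotopy groups, a device in the spirit of Conner and Floyd \cite{CF}.

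\begin{lem}\label{contract}
Let $T$ be as in Theorem \ref{descent}, let $M$ be a path-connected $G$-space, and let $\Phi\colon T\times M\to M$ be a $G$-map such that each $\Phi(t,-)$ is trivial on all homotopy groups. Then there is a $G$-map $T\to M$.
\end{lem}

\begin{proof}
Suppose that $s$ is a $G$-map from the $i$-skeleton of $T$ to $M$. Then so is $s'(t)=\Phi(t,s(t))$. Let $\chi\colon D^{i+1}\to T$ be the characteristic map of a cell. On $S^i$ the map $s'\chi$ is homotopic to $z\mapsto\Phi(\chi(0),s\chi(z))$, which is null-homotopic. So $s'$ extends over one $(i+1)$-cell in each orbit, and hence equivariantly over the $(i+1)$-skeleton. We reach $T$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The indices $[G:P]$ have greatest common divisor $1$. So there is a $G$-invariant function $w\colon B\to\Z$ with $\sum_bw(b)=1$. Let $W=B_+\wedge S^U$ and let $\nabla\colon W\to S^U$ be the folding map. Let $M$ be the component of $\map_*(S^U,W)$ given by $w\in\Z^B=\pi_nW$. It is $G$-invariant. We first construct a $G$-map $T\to M$.

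Given a point of $\conf(B,U)$, take disjoint balls of equal radius around its points, the radius being a continuous invariant function of the configuration. Collapsing their complement gives a map $S^U\to W$. Compose it with the self-map of $W$ which on the summand $b$ has degree $w(b)$ in the first coordinate of $U$. Since $G$ acts trivially on this coordinate, we obtain a $G$-map $\conf(B,U)\to M$.

The hypothesis thus gives a $P$-map $c\colon T\to M$ for each $P$. For $b=gP$ put $c_b(t)=g\cdot c(g^{-1}t)$. Let
$$\theta_t\colon W\longrightarrow W$$
be equal to $c_b(t)$ on the summand $b$. Then $t\mapsto\theta_t$ is $G$-equivariant. Since $M$ is connected, each single $\theta_t$ is homotopic to $c_0\nabla$ for a fixed $c_0\in M$.

Let $F$ be the monoid of pointed self-maps of $S^U$ of degree $1$. Addition of maps in the first coordinate gives a $G$-map
$$\iota\colon F\longrightarrow F,\qquad\iota(h)=(1-h)+1.$$
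It induces $-1$ on the homotopy groups of the $H$-space $F$, while composition in $F$ induces addition. So $h\mapsto h\circ\iota(h)$ is trivial on all homotopy groups. Now define
$$\Phi(t,f)=\theta_t\circ f\circ\iota(\nabla f).$$
This makes sense because $\nabla f$ has degree $\sum_bw(b)=1$. The map $\Phi$ is equivariant, and $\Phi(t,-)$ is homotopic to
$$f\longmapsto c_0\circ\big(\nabla f\circ\iota(\nabla f)\big).$$
Hence it takes values in $M$ and is trivial on homotopy groups. Lemma \ref{contract} gives a $G$-map $s\colon T\to M$.

In the same way as for $\theta_t$, the $P$-maps $T\to\E(V)$ assemble to an equivariant family of maps $\phi_t\colon W\to S^V$ of degree $1$ on each summand. Then $\phi_t\circ s(t)$ has degree $\sum_bw(b)=1$, and $t\mapsto\phi_t\circ s(t)$ is the required map.
\end{proof}

\begin{thm}\label{general}
For every finite group $G$ and every orthogonal representation $V\neq0$ there is a $G$-torus $T$ with a $G$-map $T\to\E(V)$. Consequently, if $G=F/R$ with $F$ a free group, then $F/[R,R]$ has a sign structure of infinite order for every $V$.
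\end{thm}

\begin{proof}
For $n=1$ we have $U=V$, and for $n=2$ we use (\ref{plane}). So let $n\geq3$ and $G\neq1$.

We claim that a representation $V$ of a $p$-group $P$ is isomorphic to $U$ over some $P$-torus. We use induction on the dimension, which we may again assume to be at least $3$. If $V=V_1\oplus V_2$ is reducible, then $V\cong\R^{n-2}\oplus\det V_1\oplus\det V_2$ over a torus, and we apply (\ref{plane}) to the last two summands. Suppose that $V$ is irreducible. A finite nilpotent subgroup of $O(n)$ normalizes a maximal torus \cite{BS}, so $V$ is a sum of planes $\Theta_i$ permuted by $P$. By (\ref{plane}) and (\ref{family}),
$$\textstyle V\cong\big(\bigoplus_i\R\big)\oplus\big(\bigoplus_i\det\Theta_i\big)\quad\text{over }\prod_iS(\Theta_i).$$
The right hand side is reducible, and the claim follows.

Now let $P$ be one of the chosen Sylow subgroups of $G$. It lies in a Sylow subgroup of the permutation group of the set $B\sqcup P$. Lemma \ref{planets} therefore gives a free $P$-torus with a $P$-map to $\conf(B,\R^2)\subset\conf(B,U)$. Multiply it by the torus of the claim, coinduce to $G$, and take the product $T$ over all $P$. Every Sylow subgroup acts freely on $T$, hence so does $G$, and Theorem \ref{descent} applies.

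Finally, a lift $F\to\Gamma(T)$ of $F\to G$ sends $R$ to an abelian group, so it factors through $F/[R,R]$.
\end{proof}

For finite orders one can pass to finite quotients.

\begin{lem}\label{finite}
Let $\Gamma$ be an extension of $G$ by $L=\Z^r$ with a sign structure of order $k<\infty$. If $\pi_i\E(V)$ is finite for $i<k$, then some $\Gamma_m=\Gamma/mL$, $m\geq1$, has a sign structure of order $k$.
\end{lem}

\begin{proof}
For a finite $G$-module $N$ inflation gives $\varinjlim_mH^*(\Gamma_m;N)\cong H^*(\Gamma;N)$. Indeed this holds for $L$, and it follows for $\Gamma$ by the Hochschild--Serre spectral sequence, see \cite[I.2.6]{Se}.

Let $s_i\colon E\Gamma\to\tau_{<i}\E(V)$, $i\leq k$, be given by the sign structure. We show by induction that $s_i$ is equivariantly homotopic to a map inflated from some $\Gamma_m$. This is clear for $i=1$. The obstruction to lifting such a $\Gamma_m$-map to the next stage lies in $H^{i+1}(\Gamma_m;\pi_i\E(V))$. It vanishes on $\Gamma$, and hence after $m$ is replaced by a multiple. The inflation of a lift differs from $s_{i+1}$ by a class in $H^i(\Gamma;\pi_i\E(V))$. After enlarging $m$ again this class is inflated, and we use it to correct the lift.
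\end{proof}

\begin{cor}
For all $n\geq 2$ and $k<\infty$ some extension of $\sym n$ by a finite abelian group has a sign structure of order $k$.
\end{cor}

\begin{proof}
Write $\R^n=\R\oplus V'$. Apply Theorem \ref{general} and Lemma \ref{finite} to whichever of $\R^n$ and $V'$ has odd dimension, and suspend in the second case.
\end{proof}

\section{The symmetric action on homotopy groups of all orders}

\begin{thm}\label{main}
For $n\geq2$ there is a free $\sym n$-torus $T_n$ of dimension at most $n^32^n$ with an equivariant map $s\colon T_n\to\E(\R^n)$. Thus
$$\symi n=\Gamma(T_n)$$
has a sign structure of infinite order. For every pointed space $X$ and every $k\leq\infty$, its permutation action and its sign action on the homotopy group of order $k$ are naturally and coherently equivalent. For $n\geq4$ the underlying tracks define a surjection $\symi n\to\symt n$.
\end{thm}

We construct $T_n$ from small tori attached to the subsets of $\{1,\dots,n\}$. For a finite set $I$ put $\ell_I=\det\R^I$. For a $2$-partition $\beta=\{I_1,I_2\}$ of $I$ let $\lambda_\beta$ be the line whose unit vectors are the two orderings of the blocks. Then $\Lambda_\beta\cong\lambda_\beta\oplus\lambda_\beta$. If $|I_1||I_2|$ is even, then $\det(\ell_{I_1}\oplus\ell_{I_2})=\lambda_\beta\otimes\ell_I$.

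\begin{lem}\label{small}
For each set $I$ with $m\geq2$ elements there is a torus $T_I$ of dimension at most $m^3$, natural for bijections of $I$, with maps to the following circles. Each map is equivariant for the stabilizer of $\beta$ in $\sym I$.
\begin{enumerate}
\item[(a)] $S(\Lambda_\beta)$ for each $p$-partition $\beta$, if $m$ is a power of the prime $p$.
\item[(b)] $S(\lambda_\beta\oplus(\lambda_\beta\otimes\ell_I))$ for each $2$-partition $\beta$.
\item[(c)] $S(\ell_{I_1}\oplus\ell_{I_2})$ for each $2$-partition $\beta=\{I_1,I_2\}$ with $|I_1||I_2|$ even.
\end{enumerate}
\end{lem}

\begin{proof}
In each case let $Y$ be the product of the circles over all $\beta$. Let $\mathfrak t$ be the Lie algebra of its group of translations, with angles measured in full turns. We attach to each total order $o$ of $I$ a point $x_o\in Y$, with $gx_o=x_{go}$. We then find an invariant rational subspace $\mathfrak w\subset\mathfrak t$ such that $x_{o'}\in x_o+\mathfrak w$ whenever $o'$ arises from $o$ by exchanging two neighbours. The subtorus $x_o+\mathfrak w\subset Y$ is then independent of $o$, hence invariant. We let $T_I$ be the product of these subtori.

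(a) Here $\mathfrak t$ is the space of real functions of $\beta$. Let $x_o(\beta)$ be the function in $\Lambda_\beta$ with value $1$ on the first element of $o$. Let $d_{ab}(\beta)\in\{0,\dots,p-1\}$ be the number of steps from the block of $a$ to the block of $b$. Two points $x_o$ differ by some $d_{ab}/p$. So we take for $\mathfrak w$ the span of the $d_{ab}$, of dimension at most $m(m-1)$.

(b) Here $\mathfrak t$ is the tensor product of $\ell_I$ with the space of real functions of $\beta$. Let $x_o(\beta)\in\lambda_\beta$ be the ordering which begins with the block of the first element of $o$. Two such points differ by a half turn exactly when $\beta$ separates the two first elements. So we take the tensor product of $\ell_I$ with the span of the $d_{ab}$ for $p=2$, of dimension at most $\binom m2$.

(c) Encode the ordered pair $(I_1,I_2)$ by the vector $v\in\{\pm1\}^I$ which is $1$ on $I_1$ and $-1$ on $I_2$. Then $\mathfrak t$ is the tensor product of $\ell_I$ with the space of odd functions of these vectors. Explicitly, for unit vectors $u_j\in\ell_{I_j}$ with $u_1\wedge u_2=\omega$, the element $\omega\otimes f$ rotates $u_1$ towards $u_2$ by $f(v)$ turns. This is consistent because $u_1\wedge u_2=u_2\wedge u_1$. Let
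$$\mathfrak w=\ell_I\otimes\operatorname{span}\{v_a,\ v_av_bv_c\},\qquad\dim\mathfrak w\leq m+\tbinom m3.$$
Given $o$, number the elements $1,\dots,m$ accordingly and normalize $v_1=1$. Let $\omega$, $u_1$, $u_2$ be the increasing exterior products of the basis vectors in $I$, $I_1$, $I_2$, and put $x_o(\beta)=u_1$. We have
$$u_1\wedge u_2=(-1)^N\omega,\qquad N=\tfrac14\sum_{a<b}(1-v_a)(1+v_b).$$
Let $o'$ exchange $j$ and $j+1$. If $j\geq2$, then $x_{o'}(\beta)$ is $-u_1$ for $v_j=v_{j+1}=1$ and is $u_1$ otherwise. If $j=1$, then it is $-u_1$ for $v_2=1$ and $u_2$ for $v_2=-1$. So $x_{o'}=x_o+\omega\otimes f$, where for $v_1=1$
$$f(v)=\begin{cases}\frac18(1+v_j)(1+v_{j+1}),&j\geq2,\\[2pt]
\frac14(1+v_2)+\frac18(1-v_2)(1+2N),&j=1.\end{cases}$$
These are polynomials of degree at most $3$. Multiplying their monomials of even degree by $v_1$ gives the odd extension of $f$, so $\omega\otimes f\in\mathfrak w$.

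Finally $m(m-1)+\binom m2+m+\binom m3\leq m^3$.
\end{proof}

We define $T_n=\prod_IT_I$, the product over the subsets $I\subset\{1,\dots,n\}$ with at least two elements. It is a $\sym n$-torus of dimension at most $n^32^n$.

\begin{lem}\label{frames}
Let $P\subset\sym n$ be a Sylow $p$-subgroup. Then $V\cong U$ over $T_n$ as representations of $P$.
\end{lem}

\begin{proof}
We use the description of $P$ in Section \ref{tori}. Let $I$ be a node or a single point. We show by induction that
\begin{equation}\label{node}
\R^I\cong\R^{|I|-1}\oplus\ell_I\quad\text{over }T_n
\end{equation}
as representations of the stabilizer of $I$ in $P$. Let $\beta=\beta(I)$ have blocks $I_1,\dots,I_p$ of size $m$. By induction and (\ref{family}) we have $\R^I\cong\bigoplus_j(\R^{m-1}\oplus\ell_{I_j})$ over $T_n$.

If $p$ is odd, then all real lines are trivial representations of their stabilizers. So this sum consists of $m$ copies of the permutation representation on the blocks. As in (\ref{regular}), a unit vector of $\Lambda_\beta$ trivializes it, and Lemma \ref{small} (a) supplies one.

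Let $p=2$. For $m=1$ we have $\R^I=\R\oplus\ell_I$. Otherwise $m$ is even and the sum is
$$\R^{m-1}\oplus\Lambda_\beta^{\oplus(m-2)/2}\oplus\lambda_\beta\oplus(\ell_{I_1}\oplus\ell_{I_2}).$$
We apply (\ref{plane}) to the circles of Lemma \ref{small}. By (a) the second summand is trivial over $T_n$. By (c) the last one is $\R\oplus(\lambda_\beta\otimes\ell_I)$. By (b) we have $\lambda_\beta\oplus(\lambda_\beta\otimes\ell_I)\cong\R\oplus\ell_I$. This proves (\ref{node}).

It remains to add up over the sets $R_j$. For odd $p$ there is nothing to do. For $p=2$ the set $I_1=R_1\cup\cdots\cup R_{j-1}$ has even cardinality, and both $I_1$ and $I_2=R_j$ are $P$-invariant. So (c) gives $\ell_{I_1}\oplus\ell_{I_2}\cong\R\oplus\ell_{I_1\cup I_2}$ over $T_n$, and we conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each Sylow subgroup $P$, Lemma \ref{small} (a) gives a $P$-map $T_n\to T_P$. By Lemma \ref{planets} all Sylow subgroups act freely on $T_n$, and hence so does $\sym n$.

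The space $\conf(B,U)$ is the complement in $U^B$ of finitely many subspaces of codimension $n$, so it is $(n-2)$-connected. Since $T_P$ is a free $P$-complex of dimension at most $n-1$, there is a $P$-map $T_P\to\conf(B,U)$. Lemma \ref{frames} gives a $P$-map $T_n\to\E(V)$. Now Theorem \ref{descent} yields $s$. The remaining assertions follow from Propositions \ref{yoneda} and \ref{low}.
\end{proof}

\begin{rem}
The equivalence is given by the formula $(t,f)\mapsto(t,f\circ s(t))$. This is a weak equivalence
$$T_n\times\map_*(S^V,X)\longrightarrow T_n\times\map_*(S^U,X)$$
which is strictly equivariant and strictly natural in $X$. In \cite{BM} the two actions and the tracks between them are combined into the action of a crossed module. Its analogue here is the loop group of the homotopy pushout of
$$B\sym n\longleftarrow B\symi n\longrightarrow B\{\pm1\}.$$
By Theorem \ref{main} this pushout maps to the classifying space of the pointed self-equivalences of $S^n$, so its loop group acts naturally on $\Omega^nX$.
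\end{rem}

\section{The size of the higher symmetric track groups}

Put $G=\sym n$. Consider the extensions $A\hookrightarrow\Gamma\twoheadrightarrow G$ with $A$ abelian for which $\Gamma$ has a sign structure of order $k$. Let $r_k(n)$ be the least number of generators of such an abelian group $A$. Proposition \ref{low} gives $r_2(n)=r_3(n)=1$ for $n\geq4$.

\begin{thm}\label{size}
\leavevmode
\begin{enumerate}
\item Let $4\leq k<\infty$ and let $p$ be the largest prime with $2p-2\leq k$. There are constants $c,c'>0$, depending on $k$, such that for large $n$
$$c\,n^p\leq r_k(n)\leq c'\,n^{\max(p,4)}.$$
The upper bound is achieved with a finite group $A$.
\item For every odd prime $p$ with $n/2<p\leq n$ we have
$$\frac1n\binom np\leq r_\infty(n)\leq n^32^n.$$
In particular $r_\infty(n)=2^{n+o(n)}$.
\end{enumerate}
\end{thm}

For the upper bound in (1), let $T$ be the product of the following tori. We take the $T_I$ for all subsets $I$ whose cardinality is an odd prime $\leq p$. We also take the circles $S(\ell_e\oplus\ell_{e'})$ for all unordered pairs of distinct $2$-element subsets $e,e'$. Then $T$ is a $G$-torus of dimension $O(n^{\max(p,4)})$. The next lemma reduces to subsets of prime cardinality, much as is done for configuration spaces in \cite{CCKN}.

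\begin{lem}\label{ko}
Let $Q\subset G$ be a Sylow $q$-subgroup, $q\leq p$. Then $x=[V]-[U]$ vanishes in $KO_Q(T)$.
\end{lem}

\begin{proof}
A power of the Adams operation $\psi^q$ kills $x$ in $RO(Q)$. So it suffices to prove $\psi^qx=x$ in $KO_Q(T)$. In $RO(Q)$ we have
\begin{equation}\label{adams}
\psi^q[V]-[V]=\Big[\bigoplus_{|I|=q}\R^q\Big]-\Big[\bigoplus_{|I|=q}\R^I\Big],
\end{equation}
where $Q$ permutes the summands. Indeed the character of either side at $g$ is $q$ times the number of $q$-cycles of $g$.

Let $q$ be odd. The stabilizer of $I$ in $Q$ preserves a $q$-partition of $I$, so $\R^I$ is trivial over $T$ by (\ref{regular}) and Lemma \ref{small} (a). Thus (\ref{adams}) vanishes in $KO_Q(T)$. As $Q$ acts trivially on $U$, we are done.

For $q=2$ we have $\R^e=\R\oplus\ell_e$ and $\psi^2[U]-[U]=1-[\sign]$. So we must show
\begin{equation}\label{edges}
\textstyle[\sign]=1+\big[\bigoplus_e\ell_e\big]-\big[\bigoplus_e\R\big]\quad\text{in }KO_Q(T).
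\end{equation}
Let $K_e$ be the graded space with $\ell_e$ in degree $0$ and $\R$ in degree $1$. Let $Q$ act on $K=\bigotimes_e(\R\oplus K_e)$ with the Koszul sign rule. The two copies of $\R$ in each factor can be cancelled by a differential. So the Euler characteristic of $K$ is $[\bigotimes_e\ell_e]=[\sign]$. On the other hand $K$ is the sum of the spaces $K_J=\bigotimes_{e\in J}K_e$ over all sets $J$ of $2$-element subsets. The terms with $|J|\leq1$ give the right hand side of (\ref{edges}). It remains to put on $T\times K_J$, for $|J|\geq2$, an exact differential which is equivariant for the stabilizer $Q_J$.

Let $J=\{e,e'\}$, let $\Theta=\ell_e\oplus\ell_{e'}$, and let $\lambda$ be the sign of the action on $J$. In degrees $2,1,0$ the representation $K_J$ is isomorphic to $\lambda$, $\lambda\otimes\Theta$, $\lambda\otimes\det\Theta$. Exterior multiplication by the unit vector of $\Theta$ supplied by $T$ is an exact differential. In general, the number of ways to choose $\lfloor|J|/2\rfloor$ disjoint pairs in $J$ is odd, so the $2$-group $Q_J$ preserves one such choice. Choose the differentials on these pairs equivariantly, and take zero on the remaining factor if there is one. The tensor product is exact.
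\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{size}]
The bound in (2) is Theorem \ref{main}. For (1) let $n>k$ and let $Z$ be the $k$-skeleton of $EG\times T$, chosen finite. The degrees of the stable $G$-maps $Z_+\wedge S^U\to S^V$ form a subgroup $d\Z\subset\Z$. By the Atiyah--Hirzebruch spectral sequence of $Z/G$, the number $d$ divides $\prod_{0<i<k}|\pi_i^s|$. The first $q$-torsion in the stable stems is in degree $2q-3$, so all prime factors of $d$ are at most $p$.

For $q\leq p$, Lemma \ref{ko} gives a stable $Q$-map of degree $\pm1$. Its transfer has degree $\pm[G:Q]$, which is prime to $q$. Hence $d=1$. By the Freudenthal theorem the map from $\E(V)$ to the space of stable maps of degree $1$ is $(n-1)$-connected. Since $Z$ is free of dimension at most $n-1$, we obtain a $G$-map $Z\to\E(V)$. This is a sign structure of order $k$ on $\Gamma(T)$. The groups $\pi_i\E(V)$ are finite for $i<n-1$, so Lemma \ref{finite} applies.
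\end{proof}

The lower bounds rest on the fact that only the principal block contributes to group cohomology. This is a standard tool in the theory of crystallographic groups, see \cite{HS}. We need two results on representations of $\sym n$.

The first is Nakayama's rule \cite{JK}. Two partitions of $n$ belong to the same $p$-block if and only if they have the same $p$-core, or equivalently the same multiset of contents modulo $p$.

The second is due to James \cite{Ja}. For fixed $p$ and $m$ there is $c>0$ such that, for large $n$, every simple $\mathbb F_p\sym n$-module of dimension less than $cn^m$ is $D^\mu$ or $D^\mu\otimes\sign$ with $\mu_1>n-m$. Here $D^\mu$ is the simple head of the Specht module of the $p$-regular partition $\mu$.

We also use that $H_1$ and $H_2$ of a symmetric group are $2$-groups. Hence its $H^2$ vanishes on trivial modules over the $p$-adic integers $\Z_p$ for odd $p$.

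\begin{proof}[Proof of the lower bounds in Theorem \ref{size}]
Let $C\subset\sym p\subset G$ be generated by a $p$-cycle, and let $A$ be generated by $r$ elements.

(1) By Lemma \ref{cycle} (1) the extension does not split over $C$. We use nothing else. So, restricting to a smaller symmetric group, we may lower $n$ by less than $p$ and assume $n\equiv-1$ modulo $p$. Let $A_0$ be the principal block component of $A\otimes\Z_p$. The $p$-part of the extension class lies in $H^2(G;A_0)$ and is non-zero on $C$.

Let $H\subset G$ be generated by $p$ disjoint transpositions which fix $1,\dots,p$. Then
$$H^2(\sym p;A_0^H)=H^2(\sym p\times H;A_0)\neq0.$$
So a transposition in $\sym p$ acts non-trivially on $A_0^H$. Its $(-1)$-eigenspace there is a non-zero direct summand of $A_0$. Hence $A_0/pA_0$ has a non-trivial composition factor $D$ with $D^H\neq0$, and $\dim D\leq r$. By the theorem of James it suffices to exclude $D=D^\mu$ and $D=D^\mu\otimes\sign$ with $j=n-\mu_1<p$.

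Every $\mu$-tabloid is fixed by one of the $p$ generators of $H$. So the sign character of $H$ does not occur in the permutation module on tabloids, nor in its subquotient $D^\mu$. This excludes $D^\mu\otimes\sign$. If $D=D^\mu$, then $j>0$ and $\mu$ is in the principal block. The $j$ boxes below the first row of $\mu$ must then have the contents of the last $j$ boxes of $(n)$, which are $-2,\dots,-1-j$ modulo $p$. But the first box of the second row has content $-1$, a contradiction.

(2) Let $L$ be the quotient of $A$ by its torsion subgroup. By Lemma \ref{cycle} (2) the induced extension by $L$ does not split over $C$. So the principal block component of $L\otimes\Z_p$ has non-zero $H^2$, and $G$ acts non-trivially on it. Thus $r$ is at least the degree of an irreducible character $\chi^\mu\neq1$ in the principal block.

Since $n-p<p$, the partition $\mu$ arises from $(n-p)$ by adding one rim hook of length $p$. Therefore $\mu=(a,b,1^j)$ with $b\geq1$, and either $b=n-p+1$ or $a=n-p$. The hook formula gives
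$$\chi^\mu(1)=\frac{n!}{a!\,(b-1)!\,j!}\cdot\frac{a-b+1}{(a+j+1)(b+j)}=\binom np\binom{p-1}j\frac{a-b+1}h,$$
where $h=b+j$ in the first case and $h=a+j+1$ in the second. As $h\leq n$, the bound follows. By the prime number theorem we can take $p=n/2+o(n)$, and then $\binom np=2^{n-o(n)}$.
\end{proof}

\section{An application to extended powers}

For $n\geq3$ the usual extended power for the alternating group $\alt n$ does not turn a suspension into an $n$-fold suspension. This is shown by the operation $\mathcal P^1$ in Lemma \ref{cycle}. The defect disappears when $E\alt n$ is replaced by the torus $T_n$. For a pointed CW-complex $X$ put
$$D_nX=(T_n)_+\wedge_{\alt n}X^{\wedge n}.$$

\begin{thm}
For $n\geq2$ there is a natural homotopy equivalence
$$\Sigma^nD_nX\simeq D_n\Sigma X.$$
\end{thm}

\begin{proof}
The group $\alt n$ acts trivially on $S^U$, and $(\Sigma X)^{\wedge n}=S^V\wedge X^{\wedge n}$. The map $s$ of Theorem \ref{main} gives an equivariant map
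$$(T_n)_+\wedge S^U\wedge X^{\wedge n}\longrightarrow(T_n)_+\wedge S^V\wedge X^{\wedge n},\qquad(t,u,x)\longmapsto(t,s(t)(u),x).$$
It is a homotopy equivalence, because each $s(t)$ is one. The action is free away from the base point, so the induced map of orbit spaces is a homotopy equivalence as well.
\end{proof}

\end{document}
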